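\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\Gme}[1]{{\mathbb{G}_{\mathrm{m}}^{#1}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\overline{\mathrm{Gr}}}
\newcommand{\ocGr}{\overline{\mathcal{G}\mathit{r}}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\oFl}{\overline{\mathrm{Fl}}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Wext}{W_{\mathrm{ext}}}
\newcommand{\tT}{{\hat T}}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
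\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Dmix}{D^{\mathrm{mix}}}
\newcommand{\pD}{{}^p\!D}
\newcommand{\mon}{{\mathrm{mon}}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\For}{\mathrm{For}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\coh}{\mathsf{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

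\title[Nearby cycles on global Schubert varieties]{Nearby cycles for parity sheaves on arbitrary global Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Rider computed mixed nearby cycles, with their monodromy filtration, on the global Schubert variety of the first fundamental coweight of $\PGL_n$. We treat all groups and all coweights. For arbitrary coefficients, we prove that parity sheaves exist on these varieties and that the nearby cycles functor is $t$-exact. We then give a necessary and sufficient condition for the monodromy filtration to have pure semisimple subquotients, and compute them. Finally, we disprove the conjecture that the nearby cycles functor for parity sheaves is always $t$-exact.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field or a complete discrete valuation ring. To a suitable $\Gm$-equivariant function $f: X \to \bA^1$, Achar~\cite{a} attaches a nearby cycles functor
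\[
\Psi_f: \Dmix_\Gm(X_\eta,\bk) \to \Dmix(X_0,\bk)
\]
between homotopy categories of parity sheaves, with a nilpotent monodromy operator $N$. Achar and Rider~\cite{ard} evaluated it on the constant sheaf when $X$ is the global Schubert variety of the coweight $\check\varpi_1$ of $\PGL_n$, or its open subset $\bA^n$. They showed that the result is perverse, and that the subquotients of its monodromy filtration are explicit pure sums of intersection cohomology complexes. In their case all stratum closures are smooth. The $t$-exactness of $\Psi_f$ in general is left as a conjecture in~\cite[\S1.4]{a}.

In this paper, we determine what becomes of their theorem for an arbitrary group and coweight, and we disprove the conjecture.

Let $G$ be a complex semisimple group of adjoint type, and let $\lambda$ be a dominant coweight. The global Schubert variety $f: \ocGr_\lambda \to \bA^1$ has general fiber $\oGr_\lambda$, of dimension $d$. Its special fiber is the union of the Schubert cells $\Fl_w$ indexed by the admissible set $\Adm(\lambda)$. The total space is usually singular, so even the definition of $\Psi_f$ requires an argument.

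\begin{thm}\label{thm:exact}
For all $G$, $\lambda$ and $\bk$, every stratum of $\ocGr_\lambda$ carries a parity sheaf, and $\Psi_f$ is defined. The functors $\bj_!$ and $\bj_*$ of extension from the generic part are $t$-exact, and so is $\Psi_f$.
\end{thm}

Now let $\bk$ be a field, and suppose that the parity sheaf $\cA_\lambda$ on $\oGr_\lambda$ is perverse. This is automatic if $\lambda$ is minuscule, or if the characteristic is good~\cite{mr}. Then $\cZ_\lambda = \Psi_f(\cA_\lambda\{1\})\la 1\ra$ is perverse. Let $n_\mu$ be the weight multiplicities of the representation attached to $\cA_\lambda$ by the geometric Satake equivalence. Define integers $m_{w,i}$ by expanding Bernstein's central element of the affine Hecke algebra in the Kazhdan--Lusztig basis:
\begin{equation}\label{eqn:z}
z_\lambda = \sum_\mu n_\mu \theta_\mu = \sum_{w,i} m_{w,i}\, (-q^{1/2})^i\, C'_w .
\end{equation}
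Write $\cE_w$ for the parity sheaf on $\oFl_w$, and $M_\bullet$ for the monodromy filtration.

\begin{thm}\label{thm:mon}
In this setting, for $\lambda \ne 0$, the following are equivalent.
\begin{enumerate}
\item[(a)] Each $\gr^M_i \cZ_\lambda$ is a direct sum of objects $\cE_w\la i\ra$ in which $\cE_w$ is an intersection cohomology complex.
\item[(b)] The intersection cohomology complex of $\oFl_w$ is parity for every $w \in \Adm(\lambda)$, and so is the intermediate extension of $\cA_\lambda \boxtimes \ubk\{d\}$ from $\oGr_\lambda \times \Gme{d}$ to
\[
X^\sharp = \{ (x,u) \in \ocGr_\lambda \times \bA^d \mid f(x) = u_1 \cdots u_d \}.
\]
\end{enumerate}
When these conditions hold, we have
\begin{equation}\label{eqn:gr}
\gr^M_i \cZ_\lambda \cong \bigoplus_{w \in \Adm(\lambda)} \cE_w\la i\ra^{\oplus m_{w,i}}.
\end{equation}
They hold in characteristic $0$ and, for each $\lambda$, in all but finitely many characteristics. In characteristic $2$, they hold if and only if $\lambda$ is the coweight $\check\varpi_1$ or $\check\varpi_{n-1}$ of a simple factor $\PGL_n$ of $G$.
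\end{thm}

Condition (b) involves only ordinary constructible sheaves. The last assertion shows that the case treated in~\cite{ard} is the only one in which (a) holds over every field.

Theorem~\ref{thm:exact} does not extend to all the varieties allowed in~\cite{a}.

\begin{thm}\label{thm:counter}
Suppose that $\bk$ has residue characteristic $p>0$, and let $m \ge 1$. There is a function $f: X \to \bA^1$ satisfying the hypotheses of~\cite{a}, with $X_\eta$ a single smooth stratum, such that $\Psi_f(\ubk\{\dim X\})$ has nonzero perverse cohomology in some degree $\ge m$.
\end{thm}

We do not decide whether a counterexample exists over a field of characteristic $0$.

The classical counterpart of $\cZ_\lambda$ is Gaitsgory's central sheaf~\cite{gai}. With $\ell$-adic coefficients, its composition factors were studied by G\"ortz and Haines~\cite{gh}, and the purity of its monodromy subquotients is Gabber's theorem (see~\cite{bb}). The complex of~\cite{ard} was also found by Elias~\cite{eli}. The closest precedent for Theorem~\ref{thm:exact} is the $t$-exact central functor for integral motives of Cass, van den Hove and Scholbach~\cite{chs}. It is defined without parity sheaves, and we do not compare it with $\Psi_f$. The idea of testing $t$-exactness by constant term functors comes from~\cite{alwy, chs}. Like Gabber's argument, the proof of Theorem~\ref{thm:mon} uses a K\"unneth formula. Here the second factor is the complex computed in~\cite{ard}.

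\subsection*{Contents}
Sections~\ref{sec:formalism} and~\ref{sec:geometry} contain background. Theorem~\ref{thm:exact} is proved in Sections~\ref{sec:exist} and~\ref{sec:exact}, and Theorem~\ref{thm:mon} in Sections~\ref{sec:kunneth} and~\ref{sec:monodromy}. Section~\ref{sec:counter} gives the counterexample, and Section~\ref{sec:examples} illustrates the dependence on the characteristic.

\section{Background on mixed nearby cycles}
\label{sec:formalism}

\subsection{The formalism}

Let $T$ be a torus, let $\tT = T \times \Gm$, and let $\xi$ be the projection to $\Gm$. Put $R = \coh^\bullet_\Gm(\mathrm{pt};\bk) = \bk[\xi]$. Let $X$ be a complex $\tT$-variety with a function $f$ of weight $\xi$, and let $\bi: X_0 \to X$ and $\bj: X_\eta \to X$ be the inclusions of $f^{-1}(0)$ and its complement. Fix a compatible $\tT$-stable stratification, with inclusions $j_s: X_s \to X$. The hypotheses of~\cite{a} are as follows.
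\begin{enumerate}
\item[(H1)] Equivariant local systems on strata are trivial, and $\coh^\bullet_\tT(X_s;\bk)$ is even and free over $\bk$. If $X_s \subset X_0$, it is free over $R$.
\item[(H2)] Each $\ubk_{X_s}\{\dim X_s\}$ extends to an indecomposable equivariant parity sheaf supported on $\overline{X_s}$.
\end{enumerate}
Here $\{1\}$ is the shift of the ordinary derived category. For chain complexes of parity sheaves, $[1]$ shifts the \emph{chain degree}, and $\la 1\ra = \{-1\}[1]$. We usually omit $\bk$ and $f$ from the notation.

There are three categories in~\cite{a}. The category $\Dmix_\Gm(X/T)$ is the bounded homotopy category of $\tT$-equivariant parity complexes. An object of $\Dmix(X/T)$ is a graded parity sheaf $\cY$ with commuting operators $\delta$ and $N$ such that $\delta^2 = \xi N$. An object of $\Dmix_\mon(X/T)$ is a graded parity sheaf with an operator $\delta$, polynomial in a variable $\sr$, such that $\delta^2 = \sr\xi$. We use the following results of~\cite[\S\S3--10]{a}.

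All three categories admit recollement, compatibly with the forgetful functor $\For: \Dmix_\Gm \to \Dmix$ and with the fully faithful functor $\Mon: \Dmix \to \Dmix_\mon$ given by
\begin{equation}\label{eqn:Mon}
\Mon(\cY) = \Big( \cY \oplus \cY\la -2\ra[1],\ \begin{bmatrix} \delta & \sr - N \\ \xi & -\delta \end{bmatrix} \Big).
\end{equation}
The natural endomorphism $\sr$ corresponds to $N$ (see the proof of~\cite[Lemma~6.4]{ard}). On $X_0$, the functor $\Mon$ is an equivalence, and $\Dmix(X_0/T)$ is equivalent to the bounded homotopy category of $T$-equivariant parity complexes. On $X_\eta$ we have $\xi = 0$, so a chain complex $F$ is also a monodromic object, denoted by $\cJ F$. By definition,
\[
\Psi F = \Mon^{-1}\bi^*\bj_*\cJ F\la -2\ra.
\]
By~\eqref{eqn:Mon}, $\Mon\,\For\, F$ is the cone of $\sr$ on $\cJ F$. Hence there is a distinguished triangle
\begin{equation}\label{eqn:tri}
\Psi F \xrightarrow{\ N\ } \Psi F\la 2\ra \to \For\, \bi^*\bj_* F \to .
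\end{equation}

\subsection{Stalks and the perverse \texorpdfstring{$t$}{t}-structure}

Additive functors of sheaves will be applied to chain complexes term by term. For a chain complex $C$ of graded $\bk$-modules, we write $C \preceq a$ if $H^i(C)_j = 0$ whenever $i+j > a$. We record three facts.
\begin{enumerate}
\item[(S1)] If $\cF$ is $*$-even and $\cG$ is $!$-even, then $\Hom^\bullet(\cF,\cG)$ has a natural filtration with subquotients $\Hom^\bullet(j_s^*\cF, j_s^!\cG)$. Restriction to an open union of strata is surjective. See~\cite[Proposition~2.6 and Corollary~2.9]{jmw}.
\item[(S2)] In each of the three categories, $j_s^*$ and $j_s^!$ are computed termwise, since the termwise functors have the required adjunctions. Thus $\bj_*F$ is the unique extension of $F$ whose termwise costalks along the strata of $X_0$ are contractible. The same holds for $\bj_!F$ and stalks.
\item[(S3)] An object $K$ of $\Dmix_\Gm(X/T)$ or $\Dmix(X_0/T)$ lies in $\pD^{\le 0}$ if and only if $\coh^\bullet(K_x) \preceq -\dim X_s$ for all $s$ and all $x \in X_s$. Indeed, the $t$-structure is glued from the strata. On $X_s$, the category $\pD^{\le 0}$ is generated under extensions by the $\ubk\{\dim X_s\}\la n\ra[m]$ with $m \ge 0$, and the criterion can be read off from a minimal complex.
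\end{enumerate}

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item We have $\Psi F \in \pD^{\le m}$ if and only if $\bi^*\bj_*F \in \pD^{\le m}$.
\item If $\bj_*$ is right $t$-exact, then $\bj_*$, $\bj_!$ and $\Psi$ are $t$-exact.
\end{enumerate}
\end{lem}
\begin{proof}
Since $N$ is nilpotent, it has nonzero cokernel on the highest perverse cohomology of $\Psi F$, and nonzero kernel on the lowest. If these occur in degrees $b$ and $a$, then by~\eqref{eqn:tri} the extreme perverse degrees of $\bi^*\bj_*F$ are $b$ and $a-1$. This proves (1).

The category $\pD^{\ge 0}$ is generated under extensions by the objects of $\D(\pD^{\le 0})$ and, if $\bk$ is not a field, by the cones of a uniformizer on these objects. So under the hypothesis of (2), $\bj_! = \D\bj_*\D$ is left t-exact, and both functors are $t$-exact. For perverse $F$, the object $\bi^*\bj_*F \cong \bi^!\bj_!F[1]$ then lies in perverse degrees $-1$ and $0$. Hence $\Psi F$ is perverse.
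\end{proof}

\section{Background on global Schubert varieties}
\label{sec:geometry}

Let $T \subset G$ be a maximal torus, $I$ a standard Iwahori subgroup, $W$ the Weyl group and $\Wext$ the extended affine Weyl group. We write $t_\mu$ for the translation by a coweight $\mu$. The set $\Adm(\lambda)$ consists of the $w \in \Wext$ with $w \le t_\mu$ for some $\mu \in W\lambda$. Until the end of Section~\ref{sec:monodromy}, we let $X = \ocGr_\lambda$.

We recall its geometry from~\cite{zhu}. It is a normal variety, flat and projective over $\bA^1$. The torus $\tT$ acts on it, with $\Gm$ rescaling the base. This action identifies $X_\eta$ with $\Gm \times X_1$, where $X_1 = f^{-1}(1) = \oGr_\lambda$. We use restriction to $X_1$, without a shift, to identify $\tT$-equivariant sheaves on $X_\eta$ with $T$-equivariant sheaves on $\oGr_\lambda$.

The strata are the $\Gm \times \Gr_\kappa$ for dominant $\kappa \le \lambda$ and the $\Fl_w$ for $w \in \Adm(\lambda)$. They are the orbits of a smooth groupoid, generated by $\Gm$ and a smooth group scheme over $\bA^1$. In particular, push-forward along unions of strata preserves constructibility. Condition (H1) is clear. The locus $X^T$ is a disjoint union of sections of $f$ and isolated points of $X_0$. The section through $\mu \in X_1^T$ meets $X_0$ at $t_\mu$.

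For $y \in \Wext$ and a $T$-fixed point $x$ of $\Fl$ or $\Gr$, put
\[
O_{y,x} = y^{-1}Iy \cdot x
\qquad\text{and}\qquad
h_{y,x}(\cF) = \coh^\bullet_c(O_{y,x},\cF).
\]
If $\cF$ is constructible with respect to the $I$-orbits, then $h_{1,x}(\cF)$ is a shift of its stalk at $x$. We call such an $\cF$ \emph{totally even} if every $h_{y,x}(\cF)$ is even and free over $\bk$.

For fixed $y$, the $O_{y,x}$ are the attracting sets of the cocharacters $\gamma$ of $\tT$ in a certain open cone. These cocharacters satisfy $\la \xi,\gamma\ra < 0$, because rescaling the base by $z$ multiplies the loop coordinate by $z^{-1}$. So no point of $X_\eta$ has a limit under $\gamma$.

Call a coweight $\nu$ \emph{large} if it is a sufficiently large multiple of a regular coweight, in any Weyl chamber. In that case the $O_{t_\nu,x}$ meet $X_0$ and $X_1$ in the attracting sets of $\nu$. Let $\rho$ be half the sum of the roots that are positive on $\nu$. For $\mu \in X_1^T$ we have
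\begin{equation}\label{eqn:mv}
\ell(t_{\nu+\mu}) - \ell(t_\nu) = \la 2\rho,\mu\ra,
\qquad
2\dim (O_{t_\nu,\mu} \cap \Gr_\kappa) \le \dim \Gr_\kappa + \la 2\rho,\mu\ra,
\end{equation}
the second by~\cite[Theorem~3.2]{mv}.

The Hecke algebra of $\Wext$ has its standard basis $T_w$, with $T_s^2 = (q-1)T_s + q$. Put $\tilde T_w = q^{-\ell(w)/2}T_w$, so that $\tilde T_s^{\pm 1} = C'_s - q^{\mp 1/2}$. The Bernstein elements are $\theta_\mu = \tilde T_{t_\nu}^{-1}\tilde T_{t_{\nu+\mu}}$. They depend on $\nu$ only through its chamber.

\section{Existence of parity sheaves}
\label{sec:exist}

Let $\F$ be the residue field of $\bk$, and let $S = \coh^\bullet_\tT(\mathrm{pt};\F)$. Let $\pi: Y \to X$ be the functorial resolution~\cite[Theorem~3.36]{kol}. It is projective and commutes with smooth morphisms. Hence it is $\tT$-equivariant, and $\cK = \pi_*\underline{\F}_Y$ is constructible with respect to our strata. We have no control over the odd cohomology of the fibers of $\pi$, but we will find an even direct summand of $\cK$.

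\begin{lem}\label{lem:free}
For all $y$ and $w$, the $S$-module $\coh^\bullet_{c,\tT}(O_{y,w},\cK)$ is free. In particular, the equivariant stalks and costalks of $\cK$ along $\Fl_w$ are free.
\end{lem}
\begin{proof}
We use Karpenko's splitting argument~\cite{kar}. Choose a generic $\gamma$ in the cone attached to $y$. Then $Z = \pi^{-1}(O_{y,w})$ is the set of points of $Y$ whose limit lies in $\pi^{-1}(w)$. By the Bia{\l}ynicki-Birula theorem, $Z$ has a filtration by closed subsets whose successive differences are affine bundles $Z_C \to C$ over projective components $C$ of $Y^\tT$.

Resolve equivariantly the closure of the graph of $Z_C \to C$ in $Z \times C$. Pull-back from $C$ to this resolution, followed by proper push-forward to $\overline{Z_C}$, splits the restriction map from the equivariant Borel--Moore homology of $\overline{Z_C}$ to that of $Z_C$. So the equivariant Borel--Moore homology of $Z$ is a sum of shifts of the free modules $\coh^\bullet(C) \otimes S$. The first claim follows by duality. For the second, take $y=1$ and use the self-duality of $\cK$ up to shift.
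\end{proof}

Let $\Sigma \subset S$ be the multiplicative set generated by the real affine roots. Since $G$ is adjoint, its elements are nonzero modulo $\xi$. Coordinates on Schubert cells partition $X \smallsetminus X^T$ into finitely many $\tT$-stable pieces, each with an invertible function whose weight is an affine root. So some element of $\Sigma$ acts by zero on all equivariant complexes on $X \smallsetminus X^T$. After inverting $\Sigma$, the $!$- and $*$-restrictions to $X^T$ therefore agree.

Let $U \supset X_\eta$ and $U' = U \sqcup \Fl_w$ be open unions of strata, with inclusion $j: U \to U'$. For a complex $\cF$ on $U$, put $\sB(\cF) = \coh^\bullet_\tT((j_*\cF)_w)$. Since $j_*$ commutes with $!$-restriction, for coefficients in $\F$ we obtain
\begin{equation}\label{eqn:loc}
\Sigma^{-1}\sB(\cF) \cong
\begin{cases}
\Sigma^{-1}\coh^\bullet_T(\cF_\mu) & \text{if $w = t_\mu$ with $\mu \in X_1^T$,}\\
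0 & \text{otherwise.}
\end{cases}
\end{equation}
As $\xi$ kills the right-hand side, $\sB(\cF)$ is a torsion module. If $\cF'$ is an extension of $\cF$ to $U'$ with free stalk and costalk along $\Fl_w$, it follows that
\begin{equation}\label{eqn:pres}
0 \to \coh^\bullet_\tT(j_w^!\cF') \to \coh^\bullet_\tT(j_w^*\cF') \to \sB(\cF) \to 0
\end{equation}
is exact.

\begin{prop}\label{prop:exist}
The complex $\cA_\lambda\{-d\}$ on $X_\eta$ extends to an even $\tT$-equivariant complex $\cE$ on $X$ such that $\F \otimes^L \cE$ is a direct summand of $\cK$.
\end{prop}
\begin{proof}
Suppose first that $\bk = \F$.

\emph{Step 1: the generic part.} The sheaf $\cA_\lambda\{-d\}$ is a summand of the push-forward of the constant sheaf from a Bott--Samelson resolution of $X_1$~\cite[\S4.1]{jmw}. Choose an equivariant resolution dominating both this one and $\pi^{-1}(X_1)$. Pull-back and Gysin maps give morphisms
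\[
\cA_\lambda\{-d\} \to \cK|_{X_1} \to \cA_\lambda\{-d\}
\]
whose composition is invertible on the open stratum. By indecomposability, it is invertible. (This argument is from~\cite{how}.)

We now add the cells $\Fl_w$ one at a time. With $U$ and $U'$ as above, assume that $\cE$ has been constructed on $U$.

\emph{Step 2: $\sB(\cE)$ is even, of projective dimension at most $1$.} The bound holds for $\sB(\cK)$ by Lemma~\ref{lem:free} and~\eqref{eqn:pres}. So it holds for $\sB(\cE)$ and for its odd part.

We claim that $\xi \cdot \id_\cE$ factors through a sum $\cP$ of even objects of the form $\cE_v\{n\}|_U$. More generally, let $\phi: \cE \to \cE\{2\}$ vanish on an open union of strata $V \supset X_\eta$, and let $\Fl_v$ be open in $U \smallsetminus V$. On $V \cup \Fl_v$, the map $\phi$ factors through $j_{v*}j_v^*\cE$, which is the restriction of an even sum of shifts of $\cE_v$. Both factors extend to $U$ by (S1). Subtracting their composition from $\phi$ enlarges $V$, and the claim follows by induction.

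By~\eqref{eqn:pres}, $\sB(\cP)$ is even. Hence $\xi$ kills the odd part of $\sB(\cE)$. By~\eqref{eqn:loc}, so does some $\sigma \in \Sigma$. But $(\xi,\sigma)$ is a regular sequence in $S$, and a nonzero finitely generated module that it kills has projective dimension at least $2$. Thus the odd part vanishes.

\emph{Step 3: the extension.} As in~\cite{bm}, take a minimal free cover $P \to \sB(\cE)$. Realize it by a map $\underline P \to j_w^*j_*\cE$, where $\underline P$ is a sum of even shifts of the constant sheaf. Let $\cE'$ be the fiber of the map from $j_*\cE$ to the push-forward of the cone. Then $j_w^*\cE' = \underline P$, and the cohomology of $j_w^!\cE'$ is the kernel of $P \to \sB(\cE)$. This kernel is even and free by Step~2, so $\cE'$ is even.

Let $\cF,\cG \in \{\cE', \cK|_{U'}\}$. The obstruction to extending a map $\cF|_U \to \cG|_U$ is the composition
\[
j_w^*\cF \to j_w^*j_*(\cG|_U) \to j_w^!\cG\{1\}.
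\]
It vanishes on cohomology by~\eqref{eqn:pres}, so it vanishes, because $j_w^*\cF$ is a sum of shifted constant sheaves. We thus get maps $\cE' \to \cK|_{U'} \to \cE'$ whose composition is the identity on $U$. It is invertible on $\Fl_w$ by the minimality of $P$. This completes the induction.

If $\bk$ is not a field, apply Steps 1 and 2 to $\F \otimes^L \cE$. Since $\sB(\F \otimes^L \cE)$ is even, $\sB(\cE)$ is even and $\bk$-free, with reduction $\sB(\F \otimes^L \cE)$. A minimal free cover of $\sB(\cE)$ therefore has free kernel and reduces to a minimal free cover. Step~3 produces an even extension, and its reduction is the extension constructed over $\F$.
\end{proof}

\begin{cor}\label{cor:exist}
Condition {\rm(H2)} holds for $X$. Every even parity complex on $X$ has totally even restrictions to $X_0$ and $X_1$.
\end{cor}
\begin{proof}
For (H2), apply Proposition~\ref{prop:exist} to each $\kappa \le \lambda$, and use~\cite[\S4.1]{jmw} for the strata in $X_0$. It suffices to check the second claim over $\F$. For $\cE$ as in the proposition, $\coh^\bullet_{c,\tT}(O_{y,w},\cE)$ is free by Lemma~\ref{lem:free}. After inverting $\Sigma$ it becomes the stalk at $w$, so it is even. Hence $h_{y,w}(\cE)$ is even. The sheaves $\cE_w$ and $\cA_\kappa$ are summands of push-forwards from Bott--Samelson varieties, in which the preimage of $O_{y,x}$ is paved by affine spaces.
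\end{proof}

\section{Exactness of push-forwards from the generic part}
\label{sec:exact}

\subsection{Crossing walls}

Let $s$ be a simple reflection with $y' = sy > y$, and let $\beta = y^{-1}(\alpha_s)$. The root subgroup $U_\beta$ is contained in $I$. If $s_\beta x = x$, which can happen only in $\Gr$, then $O_{y,x} = O_{y',x}$. The other fixed points come in pairs $x$ and $x' = s_\beta x$, which we label so that $U_\beta$ fixes $x$. In $\Fl$, this means that $yx' = syx > yx$.

The orbit of $x$ under the parahoric subgroup generated by $y^{-1}Iy$ and $U_{-\beta}$ is
\[
O_{y,x} \sqcup O_{y,x'} = O_{y',x} \sqcup O_{y',x'}.
\]
The pieces $O_{y,x}$ and $O_{y',x'}$ are closed in it, and $O_{y,x'} \cong U_\beta \times O_{y',x'}$. Let $g$ denote compactly supported cohomology of this orbit. On totally even objects, we obtain natural exact sequences and an isomorphism:
\begin{equation}\label{eqn:wall}
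\begin{gathered}
0 \to h_{y,x'} \to g \to h_{y,x} \to 0, \qquad 0 \to h_{y',x} \to g \to h_{y',x'} \to 0,\\
h_{y,x'} \cong h_{y',x'}\{-2\}.
\end{gathered}
\end{equation}
The isomorphism holds because the sheaves are constant along $U_\beta$-orbits.

Put $e_y(x) = \ell(yx) - \ell(y)$. For a bounded complex $C$ of graded modules, put $\chi(C) = \sum (-1)^i \operatorname{rk} (C^i_j)\, q^{j/2}$. For a bounded chain complex $K$ on $\Fl$, put
\[
\ch K = \sum_w \chi(\coh^\bullet(K_w))\, T_w.
\]

\begin{lem}\label{lem:wall}
Let $K$ be a chain complex of totally even objects.
\begin{enumerate}
\item If, for one $y$, all the $h_{y,x}K$ are acyclic, then this holds for every $y$.
\item On $\Fl$, if for one $y$ we have $h_{y,x}K \preceq e_y(x)$ for all $x$, then $\coh^\bullet(K_x) \preceq -\ell(x)$ for all $x$.
\item Let $Z$ be an $I$-stable subvariety and $a \in \Z$. If the inequalities $h_{y,x}K \preceq a + 2\dim(O_{y,x} \cap Z)$ hold for $y = 1$ and all $x$, then they hold for all $y$ and $x$. Here $\dim \varnothing = -\infty$.
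\item On $\Fl$, if $K$ is bounded, then $T_y \ch K = \sum_x q^{-e_y(x)} \chi(h_{y,x}K)\, T_{yx}$.
\end{enumerate}
\end{lem}
\begin{proof}
Elements of length $0$ normalize $I$, so it suffices to compare $y$ and $y'$. Part (1) is immediate from~\eqref{eqn:wall}. With $e = e_y(x)$, we have
\[
e_y(x') = e+1, \qquad e_{y'}(x) = e, \qquad e_{y'}(x') = e-1.
\]

For (2), the bounds for $y'$ give $gK \preceq e$ and $h_{y,x'}K \preceq e+1$. The first sequence in~\eqref{eqn:wall} then gives $h_{y,x}K \preceq e$. We descend in this way to $y=1$, where $h_{1,x}K = \coh^\bullet(K_x)\{-2\ell(x)\}$.

For (3), let $b$ and $b'$ be the dimensions of $O_{y,x} \cap Z$ and $O_{y,x'} \cap Z$. Then $O_{y',x'} \cap Z$ has dimension $b'-1$, so $O_{y',x} \cap Z$ has dimension $\max(b,b')$. The bounds for $y$ give $h_{y',x'}K \preceq a+2b'-2$ and $gK \preceq a + 2\max(b,b')$. The second sequence gives the bound for $h_{y',x}K$.

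For (4), let $u$ and $v$ be the coefficients of $T_{yx}$ and $T_{syx}$ on the right-hand side for $y$. By~\eqref{eqn:wall}, the corresponding coefficients for $y'$ are $qv$ and $u + (q-1)v$. This is the rule for left multiplication by $T_s$.
\end{proof}

\subsection{Constant terms}
\label{ss:ct}

Fix a large coweight $\nu$. Let $L_\nu$ be hyperbolic localization from $X$ to $X^T$, given by $*$-restriction to the attractor of $\nu$ followed by $!$-push-forward. By Braden's theorem~\cite{bra}, $\D L_\nu \cong L_{-\nu}\D$ on equivariant complexes.

Let $\cP$ be an even parity complex on $X$. The stalk of $L_\nu\cP$ at $w$ is $h_{t_\nu,w}(\cP)$. Its costalk, which we denote by $h^!_w(\cP)$, is dual to $h_{t_{-\nu},w}(\D\cP)$. If $w = t_\mu$ with $\mu \in X_1^T$, let $V_w(\cP) = h_{t_\nu,\mu}(\cP|_{X_1})$ be the generic stalk along the section through $w$. Otherwise, let $V_w(\cP) = 0$. These three modules are even and free by Corollary~\ref{cor:exist}. Hence the $\Gm$-equivariant costalk and stalk are free over $R$, and they fit into an exact sequence
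\begin{equation}\label{eqn:three}
0 \to \tilde h^!_w \to \tilde h_{t_\nu,w} \to V_w \to 0.
\end{equation}
Reducing modulo $\xi$, we obtain a natural exact sequence
\begin{equation}\label{eqn:four}
0 \to V_w\{-2\} \to h^!_w \to h_{t_\nu,w} \to V_w \to 0,
\end{equation}
whose first term is $\xi\tilde h_{t_\nu,w}/\xi \tilde h^!_w$.

Every chain complex of parity sheaves is the sum of an even and an odd one, so these constructions apply to it after a shift. If $K = \bj_*F$, then $\D K$ has acyclic stalks on $X_0$ by (S2). Lemma~\ref{lem:wall}(1) shows that
\begin{equation}\label{eqn:acyclic}
\text{$h^!_w(\bj_*F)$ is acyclic for all $w$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Corollary~\ref{cor:exist} and Lemma~\ref{lem:formal}, it remains to show that $\bj_*$ is right $t$-exact. It suffices to treat the $!$-extension $F$ of $\ubk\{\dim \Gr_\kappa + 1\}$ from a stratum $\Gm \times \Gr_\kappa$ to $X_\eta$. Apply Lemma~\ref{lem:wall}(3) to $F|_{X_1}$, with $Z = \Gr_\kappa$ and $a = -\dim\Gr_\kappa - 1$. By~\eqref{eqn:mv}, we get
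\[
V_w(F) \preceq e_{t_\nu}(w) - 1 \qquad\text{for all $w$.}
\]
By~\eqref{eqn:four} and~\eqref{eqn:acyclic}, there is a distinguished triangle
\begin{equation}\label{eqn:cttri}
V_w(F)\{-2\}[1] \to h_{t_\nu,w}(\bj_*F) \to V_w(F) \to.
\end{equation}
So $h_{t_\nu,w}(\bj_*F) \preceq e_{t_\nu}(w)$. Lemma~\ref{lem:wall}(2) and (S3) give $\bj_*F \in \pD^{\le 0}$.
\end{proof}

For a parity complex $\cA$ on $X_1$, put
\[
\cZ(\cA) = \Psi(\cA)[1] = \Psi(\cA\{1\})\la 1\ra.
\]
If $\cA$ is perverse on $X_1$, then $\cZ(\cA)$ is perverse.

\begin{cor}\label{cor:char}
If $\bk$ is a field and $\cA_\lambda$ is perverse, then $\ch \cZ_\lambda = \sum_\mu n_\mu\theta_\mu$. In particular, the element $z_\lambda$ does not depend on the chamber of $\nu$.
\end{cor}
\begin{proof}
The twist $\la 1\ra$ multiplies characters by $-q^{1/2}$. So~\eqref{eqn:tri} gives $\ch \bi^*\bj_*\cA_\lambda = (1-q)\ch\cZ_\lambda$. By~\cite{mv}, $V_{t_\mu}(\cA_\lambda)$ has dimension $n_\mu$ and lies in degree $\la 2\rho,\mu\ra$. The triangle~\eqref{eqn:cttri}, which exists for any $F$, and Lemma~\ref{lem:wall}(4) now give
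\[
T_{t_\nu}\ch \bi^*\bj_*\cA_\lambda = (1-q) \sum_\mu n_\mu\, q^{-\la\rho,\mu\ra}\, T_{t_{\nu+\mu}}. \qedhere
\]
\end{proof}

\section{A K\"unneth formula}
\label{sec:kunneth}

Let $X'$ be a global Schubert variety for a second group $G'$. Then $X'' = X \times_{\bA^1} X'$ is one for $G \times G'$. Its parity sheaves are not external products in general, so the following statement is not formal.

\begin{prop}\label{prop:kunneth}
For parity complexes $\cA$ on $X_1$ and $\cA'$ on $X'_1$, we have
\[
\cZ(\cA \boxtimes \cA') \cong \cZ(\cA) \boxtimes \cZ(\cA'),
\]
and the monodromy is $N \boxtimes \id + \id \boxtimes N'$.
\end{prop}
\begin{proof}
We may assume that all parity complexes below are even. Let $\Gamma = \bk[\sr^{\pm1}]/\sr\bk[\sr]$, with the divided power product
\[
\sr^{-a} * \sr^{-b} = \tbinom{a+b}{a}\sr^{-a-b}.
\]
Multiplication by $\sr$ is a derivation of this product. For a monodromic object $K$, put $K^\infty = \Gamma \otimes K$, as in the construction of Shamash and Eisenbud~\cite{eis}. This is a bounded above sequence of parity complexes, with a $\bk[\sr]$-linear operator $\delta$ of square $\sr\xi$. Forget the $\Gm$-equivariance and restrict each term to $X_0$. The result is a chain complex $K^\infty_0$ of totally even objects.

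Take $K = \bj_*\cJ\cA$, and define $K'$ and $K''$ likewise from $\cA'$ and $\cA'' = \cA \boxtimes \cA'$.

\emph{Step 1: there is a chain map $K_0^\infty \to \cZ(\cA)$ that is a quasi-isomorphism on stalks.} Put $\cY = \Psi(\cA)\la 2\ra$. By (S2), the adjunction map $K \to \bi_*\Mon(\cY)$ is a homotopy equivalence on stalks along $X_0$. By~\eqref{eqn:Mon}, $\Mon(\cY)_0^\infty$ is the cone of
\[
\sr - N: \Gamma \otimes \cY\la -2\ra \to \Gamma \otimes \cY.
\]
This map is termwise split surjective, and $\sum_i \sr^{-i} \otimes N^i$ identifies $\cY\la -2\ra$ with its kernel. So its cone is homotopy equivalent to $\cY\la -2\ra[1] = \cZ(\cA)$.

\emph{Step 2: the map $h_{t_\nu,w}(K_0^\infty) \to \Gamma \otimes V_w(\cA)$ identifies the cohomology of its source with $1 \otimes V_w(\cA)$.} Apply~\eqref{eqn:four} to $K^\infty$. The complex $V_w(K^\infty)$ is homotopy equivalent to $\Gamma \otimes V_w(\cA)$ with zero differential. Setting $\sr = 0$ in $K$ gives $\bj_*\cA$, by (S2). Filtering $\Gamma$ by powers of $\sr$ and using~\eqref{eqn:acyclic}, we see that $h^!_w(K^\infty)$ is acyclic.

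We compute the connecting map between the two outer terms of~\eqref{eqn:four}. Lift a cycle $v$ to $\tilde v$ in the middle term of~\eqref{eqn:three}. Its image under the connecting map is the class of $\delta^2\tilde v = \xi\sr\tilde v$. So the connecting map is multiplication by $\sr$ on $\Gamma \otimes V_w(\cA)$. It is surjective, with kernel $1 \otimes V_w(\cA)$.

\emph{Step 3: a comparison map.} Let $\cB$ be the termwise restriction of $K^\infty \boxtimes K'^\infty$ to $X''$. Its terms are $*$-even. Let $\sr$ act on it as $\sr \otimes 1 + 1 \otimes \sr$, so that its differential has square $\sr\xi$. Consider the complex of $\bk[\sr]$-linear maps $\cB \to K''^\infty$. Since $\sr$ is locally nilpotent on $\cB$, taking the coefficient of $\sr^0$ identifies such maps with arbitrary maps $\cB \to K''$.

By (S1), restriction of these maps to $X''_\eta$ is surjective. Its kernel is filtered by the complexes of $\bk[\sr]$-linear maps $j_w^*\cB \to (j_w^!K'')^\infty$, which are acyclic by (S2). Hence every closed map on $X''_\eta$ extends to a closed map on $X''$. Extend the one given by the product
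\[
(\Gamma \otimes \cA) \boxtimes (\Gamma \otimes \cA') \to \Gamma \otimes \cA''.
\]
We obtain a chain map $K_0^\infty \boxtimes K_0'^\infty \to K_0''^\infty$. By Step~2 and the identity $1*1=1$, it induces a quasi-isomorphism on $h_{y,w}$ for $y = (t_\nu,t_{\nu'})$ and all $w$. By Lemma~\ref{lem:wall}(1), applied to its cone, it is a quasi-isomorphism on stalks.

\emph{Step 4: conclusion.} We have chain maps
\[
\cZ(\cA) \boxtimes \cZ(\cA') \leftarrow K_0^\infty \boxtimes K_0'^\infty \to K_0''^\infty \to \cZ(\cA''),
\]
all quasi-isomorphisms on stalks. The $T$-equivariant stalks of their cones are bounded above complexes of graded free modules, and they are contractible by Nakayama's lemma. By (S1), these maps induce isomorphisms on homotopy classes of maps into any bounded complex of parity sheaves. Yoneda's lemma gives the desired isomorphism.

Finally, on the external product the differential has square $\xi(N \boxtimes \id + \id \boxtimes N')$, and monodromy commutes with all morphisms.
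\end{proof}

\section{Purity of the monodromy filtration}
\label{sec:monodromy}

In this section, $\bk$ is a field, $\lambda \ne 0$, and $\cA_\lambda$ is perverse. Put $c(w) = d - \ell(w)$.

\subsection{Weights}

\begin{lem}\label{lem:hecke}
\begin{enumerate}
\item We have $m_{w,i} = 0$ if $|i| > c(w)$.
\item For each $w \in \Adm(\lambda)$, some $m_{w,i}$ is nonzero.
\item The algebra involution $\iota$ given by $\iota(T_s) = q-1-T_s$ sends $z_\lambda$ to $(-1)^d z_\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Using $\tilde T_{xs} = \tilde T_x\tilde T_s^{\pm1}$, write $\theta_\mu$ as a product of an element of length $0$ and $\ell(t_\mu) \le d$ factors $C'_s - q^{\pm1/2}$. Multiplying $q^{i/2}C'_w$ by such a factor raises $|i| + \ell(w)$ by at most $1$. This proves (1).

Each $\theta_\mu$ has nonnegative coefficients in the basis $(-q^{1/2})^iC'_w$, since the convolution of a costandard and a standard $\ell$-adic sheaf is perverse (Mirkovi\'c; see~\cite[Theorem~5]{ab} and~\cite[\S7]{gh}). Suppose that $w \le t_\mu$ with $\mu \in W\lambda$. By Corollary~\ref{cor:char}, we may use a chamber whose closure contains $\mu$. Then $\theta_\mu = \tilde T_{t_\mu}$. This element involves $C'_w$, because inverse Kazhdan--Lusztig polynomials have constant term $1$. This proves (2).

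Finally, $\iota(\tilde T_x) = (-1)^{\ell(x)}\tilde T_{x^{-1}}^{-1}$. So $(-1)^d\iota(\theta_\mu)$ is the element $\theta_\mu$ for the opposite chamber, and (3) follows.
\end{proof}

Consider the following condition.
\begin{enumerate}
\item[(P)] For every $w \in \Adm(\lambda)$, $\cE_w$ is an intersection cohomology complex.
\end{enumerate}
Under (P), there are no maps of negative degree between the $\cE_w$, and only scalars in degree $0$. The perverse objects of $\Dmix(X_0/T)$ are then the complexes of the form
\[
\cY = \bigoplus_{w,i} \sm_w^i(\cY) \otimes \cE_w\la i\ra,
\]
where the $\sm_w^i(\cY)$ are vector spaces. The summands with index $i$, said to have \emph{weight} $i$, lie in chain degree $-i$. There are no nonzero homotopies between such complexes, and kernels and cokernels are computed termwise. So $\sm_w = \bigoplus_i \sm_w^i$ is an exact functor. The operator $N$ lowers weights by $2$.

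The next lemma holds on any global Schubert variety. We write $\ker N$ and $\coker N$ for the subobject and the quotient of $\cZ(\cA)$ defined by $N$.

\begin{lem}\label{lem:weak}
Assume {\rm(P)}, and let $\cA$ be a perverse parity complex on $X_1$. The following are equivalent.
\begin{enumerate}
\item[(i)] The ordinary intermediate extension of $\cA\{1\}$ from $X_\eta$ to $X$ is parity.
\item[(ii)] The weights of $\ker N$ are $\le 0$, and those of $\coker N$ are $\ge 0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cQ$ be the intermediate extension of $\cA\{1\}$ in $\Dmix_\Gm(X/T)$. The objects $\bi^*\cQ$ and $\bi^!\cQ[1]$ are the two perverse truncations of $\bi^*\bj_*\cA\{1\}$. By~\eqref{eqn:tri},
\begin{equation}\label{eqn:Q}
\For\,\bi^*\cQ \cong (\ker N)\{1\}, \qquad \For\,\bi^!\cQ \cong (\coker N)\{-1\}.
\end{equation}
So (ii) says that the minimal complexes of $\bi^*\cQ$ and $\bi^!\cQ$ lie in chain degrees $\ge 0$ and $\le 0$, respectively. By (S3) and its dual, the ordinary and mixed support conditions agree on parity complexes. So (i) says that $\cQ$ lies in chain degree $0$.

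A minimal complex $K$ lies in chain degrees $\ge 0$ if and only if $\Hom(K,\cP[m]) = 0$ for all parity complexes $\cP$ and all $m > 0$. By adjunction, $\bi^*\cP$ therefore lies in chain degrees $\ge 0$. Dually, $\bi^!\cP$ lies in chain degrees $\le 0$. Thus (i) implies (ii). Conversely, if (ii) holds and $m>0$, the outer terms of the exact sequence
\[
\Hom(\bi^*\cQ,\bi^!\cP[m]) \to \Hom(\cQ,\cP[m]) \to \Hom(\bj^*\cQ,\bj^*\cP[m])
\]
vanish. So $\cQ$ lies in chain degrees $\ge 0$, and dually in chain degrees $\le 0$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:mon}, except for its last assertion]
If $\cE_w$ is an intersection cohomology complex, then $\ch\cE_w = C'_w$, by self-duality and the degree bounds. So (a) implies (P), by Corollary~\ref{cor:char} and Lemma~\ref{lem:hecke}(2). Since (P) is part of (b), we may assume (P) throughout.

Write $\sm_w^i = \sm_w^i(\cZ_\lambda)$. By Corollary~\ref{cor:char}, $\dim \sm^i_w = m_{w,i}$, which vanishes for $|i| > d$. By the defining properties of the monodromy filtration~\cite[Lemma~10.1]{ard}, condition (a) is equivalent to the following:
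\begin{equation}\label{eqn:hl}
N^a: \sm_w^a \to \sm_w^{-a} \text{ is bijective for all $w$ and all $1 \le a \le d$.}
\end{equation}
In that case $M_\bullet$ is the filtration by weights, and~\eqref{eqn:gr} holds.

Let $X'$ be the global Schubert variety for the coweight $\check\varpi_1$ of $\PGL_d$, and let $\cA' = \ubk_{\bP^{d-1}}\{d-1\}$. We use the following results of~\cite[Lemma~8.1, Corollary~8.2 and Theorem~9.5]{ard}. The Schubert varieties in $X'_0$ are smooth, and they are indexed by the proper subsets $J$ of $\{1,\dots,d\}$. There is an open subset $\bA^d \subset X'$ that meets every stratum, and on which $f = u_1\cdots u_d$. Finally, $\sm_J(\cZ(\cA'))$ is a single Jordan block $E_a$ of size $a = d-|J|$, with weights $1-a, 3-a, \dots, a-1$.

It follows that $X'' = X \times_{\bA^1} X'$ satisfies (P), and that $X^\sharp$ is an open subset meeting all its strata. So (b) is condition (i) of Lemma~\ref{lem:weak} for $\cA_\lambda \boxtimes \cA'$. By Proposition~\ref{prop:kunneth}, the multiplicity spaces of $\cZ(\cA_\lambda \boxtimes \cA')$ are the $\sm_w \otimes E_a$ with $1 \le a \le d$.

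We now use a device from the theory of Lefschetz properties~\cite{haw}. Let $e_{1-a},\dots,e_{a-1}$ be a Jordan basis of $E_a$, indexed by weights. The kernel of the monodromy on $\sm_w \otimes E_a$ consists of the elements
\[
\sum_{k=0}^{a-1} (-N)^k v \otimes e_{1-a+2k} \qquad\text{with } N^a v = 0.
\]
Its cokernel is $(\sm_w/N^a\sm_w) \otimes e_{a-1}$. So condition (ii) says that, for $1 \le a \le d$, the operator $N^a$ on $\sm_w$ is injective in weights $\ge a$ and surjective onto weights $\le -a$. This is equivalent to~\eqref{eqn:hl}. Hence (a) and (b) are equivalent.

The parity sheaves on $X''$ and $X_0$ are indecomposable summands of push-forwards from resolutions, by Proposition~\ref{prop:exist}. In characteristic $0$ they are intersection cohomology complexes, by the decomposition theorem, so (b) holds. For all but finitely many $p$, the integral intersection cohomology complexes of the finitely many stratum closures have no $p$-torsion in their stalks and costalks. Their reductions modulo $p$ are then intersection cohomology complexes with the same Betti numbers, so they are parity. For such $p$, the sheaf $\cA_\lambda$ is perverse and (b) holds.
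\end{proof}

\begin{rmk}
Formula~\eqref{eqn:gr} also holds over a complete discrete valuation ring whose residue field satisfies (a). Indeed, reduction commutes with $\Psi$ by (S2), and it preserves minimal complexes by~\cite[Proposition~2.39]{jmw}. So the minimal complex of $\cZ_\lambda$ has the terms listed in~\eqref{eqn:gr}, and these are perverse. By Nakayama's lemma, $N^a$ identifies the terms of weights $a$ and $-a$.
\end{rmk}

\subsection{Characteristic \texorpdfstring{$2$}{2}}

Condition (b) depends only on the characteristic, so we take $\bk = \F_2$. Write $x \gtrdot w$ if $x$ is admissible and covers $w$ in the Bruhat order. In that case, let $\beta_{x,w}$ be the affine root of the reflection $xw^{-1}$.

\begin{lem}\label{lem:two}
If {\rm(a)} holds over $\F_2$, then for each admissible $w$ with $c(w) > 0$,
\begin{equation}\label{eqn:cong}
\sum_{x \gtrdot w} \beta_{x,w} \equiv \xi \pmod 2.
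\end{equation}
\end{lem}
\begin{proof}
By~\eqref{eqn:hl} and Lemma~\ref{lem:weak}, the object $\cQ$ for $\cA_\lambda$ is the indecomposable parity sheaf on $X$. It is a summand of $\cK\{d+1\}$, and $X$ is normal, so its cohomology sheaf in degree $-d-1$ is $\ubk_X$. The chain map $\cQ \to \bi_*\bi^*\cQ$ is a quasi-isomorphism on stalks along $X_0$. Take cohomology sheaves in degree $-d-1$, termwise. By~\eqref{eqn:Q} and Lemma~\ref{lem:hecke}(1), we get an exact sequence of sheaves
\begin{equation}\label{eqn:bottom}
0 \to \ubk_{X_0} \to \bigoplus_{c(w) = 0} \sm_w^0 \otimes \ubk_{\oFl_w} \to \bigoplus_{c(w)=1} \sm_w^{-1} \otimes \ubk_{\oFl_w} \to \cdots.
\end{equation}

Put $T_{\le w} = \sum_{x \le w} T_x$. By~\eqref{eqn:z} and~\eqref{eqn:bottom}, the value of $q^{d/2}z_\lambda$ at $q = 0$ is
\[
\sum_w (-1)^{c(w)} m_{w,-c(w)}\, T_{\le w} = \sum_{x \in \Adm(\lambda)} T_x
\]
(compare~\cite{cass}). At $q=0$, we have $\iota(T_x) = (-1)^{\ell(x)}T_{\le x}$. Lemma~\ref{lem:hecke}(3) therefore gives $m_{w,-c(w)} = 1$ for all admissible $w$. By~\eqref{eqn:hl}, $m_{w,c(w)} = 1$ as well.

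We claim that for $x \gtrdot w$, the map $\sm_x^{-c(x)} \to \sm_w^{-c(w)}$ in~\eqref{eqn:bottom} is nonzero. Take the stalk at $w$ and argue by induction on $c(w)$. If $c(w) = 1$, the quotient of $\bigoplus_{x \gtrdot w} \F_2$ by the diagonal is one-dimensional. So there are two summands, and both map nontrivially. If $c(w) \ge 2$, recall that Bruhat intervals of length $2$ have two middle elements. By induction, $\sm_w^{-c(w)}$ is a quotient of $\bigoplus_{x \gtrdot w} \F_2$ by sums of two basis vectors, and no basis vector dies in such a quotient. This proves the claim. Dually, using $\bi^!\cQ$, the components $\sm_w^{c(w)} \to \sm_x^{c(x)}$ of the differential are nonzero.

Put $c = c(w)$, and lift the differential of $\cZ_\lambda$ to a $\tT$-equivariant map $\delta$ with $\delta^2 = \xi N$. Then $\xi N^c = \delta N^{c-1}\delta$. Take the component of this identity from $\cE_w\la c\ra$ to $\cE_w\la -c\ra$, and restrict it to the point $w$. The left-hand side is $\xi$, because the only nonzero scalar is $1$. On the right, only summands $\cE_x$ with $x > w$ and $c(x) \ge c-1$ contribute, so $x \gtrdot w$. For these, $N^{c-1}$ is the scalar $1$. The variety $\Fl_x \cup \Fl_w$ is smooth, as Schubert varieties are normal. On it, by the claim, the two components of $\delta$ are the Gysin map and the restriction map. Their composition is the normal weight at $w$, which is $\pm\beta_{x,w}$.
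\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:mon}]
For $\check\varpi_1$ and $\check\varpi_{n-1}$, condition (a) holds by the main theorem of~\cite{ard}. Conversely, assume~\eqref{eqn:cong}. The admissible set is the product of those for the simple factors of $G$. Taking $w$ maximal in all factors but one shows that~\eqref{eqn:cong} holds in each factor. If $\lambda$ were nonzero in two factors, an element that is nonmaximal in exactly these two would give $2\xi \equiv \xi$. So we may assume that $G$ is simple.

Let $\tau$ be the admissible element of length $0$. For each simple reflection $s$, the element $s\tau$ is admissible. Otherwise all the $t_\mu\tau^{-1}$ with $\mu \in W\lambda$ would lie in one finite parabolic subgroup, which would then contain a nontrivial translation. The simple affine roots form a basis of the character lattice of $\tT$. So~\eqref{eqn:cong} for $w = \tau$ says that all coefficients of the highest root are odd. Hence $G = \PGL_n$.

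If $d = 1$, we are done. Otherwise take $w = s_i\tau$, with $i \in \Z/n$. Its covers are of the form $s_js_i\tau$, with root $\alpha_j$, or $s_is_j\tau$, with root $s_i(\alpha_j)$. The coefficient of $\alpha_i$ in~\eqref{eqn:cong} shows that $n \ge 3$, and that exactly one of the two elements $s_is_{i\pm1}\tau$ is admissible.

Conjugation by elements of length $0$ preserves $\Adm(\lambda)$ and rotates the Dynkin diagram. So, up to a diagram automorphism, no $s_is_{i+1}\tau$ is admissible. In a reduced word for $t_\lambda\tau^{-1}$, no $s_i$ then occurs to the left of an $s_{i+1}$. Such a word has no repeated letter, since two occurrences of $s_i$ must be separated by some $s_{i\pm1}$. It also cannot contain all $n$ letters. Thus $d \le n-1$. Since $\dim\Gr_{\check\varpi_k} = k(n-k)$, we conclude that $\lambda$ is $\check\varpi_1$ or $\check\varpi_{n-1}$.
\end{proof}

\section{A counterexample to \texorpdfstring{$t$}{t}-exactness}
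\label{sec:counter}

Let $\bk$ have residue characteristic $p > 0$, and let $n = m+2$. We first find an ample normal crossing divisor whose components do not generate the second homology modulo $p$. We then realize its Gysin complex inside a stalk of $\bj_*\ubk$.

\subsection{An ample divisor}

\begin{lem}\label{lem:pair}
There are a smooth projective toric variety $P$ of dimension $n$ and a simple normal crossing divisor $D_1 \cup \dots \cup D_r$ on $P$ with the following properties.
\begin{enumerate}
\item Every component of every intersection $D_J = \bigcap_{i \in J} D_i$ is isomorphic to a smooth projective toric variety.
\item The divisor $\sum a_iD_i$ is ample for some positive integers $a_i$ prime to $p$.
\item The map $\bigoplus_i \coh_2(D_i;\bk) \to \coh_2(P;\bk)$ is not surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu_p$ scale all the coordinates $y_1,\dots,y_n$ of $(\bP^1)^n$. It acts freely away from $\{0,\infty\}^n$, and the quotient is toric. Let $P$ be a projective toric resolution of the quotient that is an isomorphism over the smooth locus. Let $g = y_n^p: P \to \bP^1$. For $i < n$, let $D_i = \{y_i^p = 1\}$. Let $D_n, \dots, D_r$ be the components of $g^{-1}(\{0,\infty\})$. These are toric divisors, and they include all the exceptional divisors.

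For $i<n$, the divisor $D_i$ lies over the free locus and is isomorphic to $\{y_i = 1\} \cong (\bP^1)^{n-1}$. So the union has simple normal crossings, and (1) holds.

Pull back the ample divisor $\sum_{i<n}\{x_i = 1\} + \{x_n = 0\} + \{x_n = \infty\}$ along $(y_1^p,\dots,y_n^p): P \to (\bP^1)^n$. This map is the resolution followed by a finite map. Adding a relatively ample exceptional divisor to a large multiple of the pull-back gives an effective ample divisor $A$ with support $\bigcup D_i$. For $k \gg 0$, the divisor $pkA + \sum D_i$ satisfies (2).

The map $g$ has a section, given by $y_1 = \dots = y_{n-1} = 0$. So $g_*: \coh_2(P;\bk) \to \coh_2(\bP^1;\bk) = \bk$ is surjective. But $g|_{D_i}$ is either constant or factors through $y_n \mapsto y_n^p$. Hence $g_*\coh_2(D_i;\bk) \subset p\bk$, which proves (3).
\end{proof}

\subsection{The variety}

Put $\cL = \mathcal{O}(\sum a_iD_i)$. Let $C$ be the affine cone obtained from the total space of $\cL^{-1}$ by contracting the zero section to a point $o$. Let $C_i \subset C$ be the cone over $D_i$. Then $\sum a_iC_i$ is the divisor of a function of weight $1$. Let $z_1,\dots,z_r$ be coordinates on $\bA^r$, and consider
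\[
(C \times \bA^r) \smallsetminus (\{o\} \times \{z_1\cdots z_r = 0\}).
\]
In this variety, the subvarieties $C_i \times \{z_i = 0\}$ are closed, smooth and mutually transverse, and they avoid $O = \{o\} \times \Gme{r}$. Blow them all up to obtain a variety $Y$, and let $Y_i$ be the strict transform of $C_i \times \bA^r$. The torus $T = \Gm \times \Gme{r}$ acts on $Y$, scaling the cone and the $z_i$.

Stratify $Y$ by $O$ and the components of the sets
\[
Y_J^\circ = \{ y \notin O \mid \text{$y \in Y_i$ if and only if $i \in J$} \}.
\]
Away from $O$ this is a normal crossing stratification. Near $O$ it is the product of $\Gme{r}$ with the cone over a normal crossing stratification.

Let $X$ be the complement of the zero section in the line bundle $\mathcal{O}(-\sum a_iY_i)$, with the induced stratification. The canonical section of the dual bundle is a $T$-invariant function $f$ on $X$, of weight $1$ for the structure group $\Gm$. The set $X_\eta$ is the stratum over $Y_\varnothing^\circ$. We identify $\tT$-equivariant sheaves on $X$ with $T$-equivariant sheaves on $Y$. Up to sign, $\xi$ becomes $\sum a_i[Y_i]$.

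Let $\sigma: \hat Y \to Y$ be the resolution obtained by undoing the contraction of the zero section. Its exceptional divisor $\hat Y_0 = P \times \Gme{r}$ and the strict transforms $\hat Y_1,\dots,\hat Y_r$ form a simple normal crossing divisor.

\begin{lem}
The variety $X$ satisfies {\rm(H1)} and {\rm(H2)}.
\end{lem}
\begin{proof}
Let $s_i$ be a local equation for $D_i$. The set $Y_J^\circ$ is a vector bundle over the punctured cone on the \emph{closed} variety $D_J$. Its fiber coordinates are $z_i$ for $i \in J$ and $z_i/s_i$ for $i \notin J$. So the stratum over a component $Z$ of $D_J$ has homotopy quotient $Z \times B\Gme{r}$. This space is simply connected, and its cohomology $\coh^\bullet(Z)[\chi_1,\dots,\chi_r]$ is even and free. Here $\chi_i$ is the character scaling $z_i$.

Since $Y_i$ has local equation $s_i/z_i$, the class $\xi$ restricts to
\[
\pm\sum_{i \in J} a_i([D_i] - \chi_i).
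\]
The $a_i$ are units in $\bk$, so the cohomology is free over $R$ when $J \ne \varnothing$. The orbit $O$ has stabilizer $\Gm$. Its equivariant cohomology is $R$, because $\sum a_iC_i$ has an equation of weight $1$. This proves (H1).

The strict transform in $\hat Y$ of the closure of the stratum over $Z$ is smooth. Its fibers over $O$ are isomorphic to $Z$. So the push-forward of its constant sheaf is a parity complex, and (H2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $J \subset \{0,1,\dots,r\}$, put $\hat Y_J = \bigcap_{i \in J}\hat Y_i$. Let $\hat K$ be the chain complex with terms
\[
\hat K^{-k} = \bigoplus_{|J| = k} \ubk_{\hat Y_J}\{-2k\},
\]
whose differential is the alternating sum of the Gysin maps. Its termwise $!$-restriction to each $\hat Y_i$ is the cone of an isomorphism. The termwise push-forward $K = \sigma_*\hat K$ is a complex of parity sheaves, by Lemma~\ref{lem:pair}(1). The preimage in $\hat Y$ of each nonopen stratum lies in some $\hat Y_i$. So by base change and (S2), $K = \bj_*\ubk$.

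Let $E$ be the Gysin complex
\[
\cdots \to \bigoplus_{i<j} \coh^\bullet(D_i \cap D_j)\{-4\} \to \bigoplus_i \coh^\bullet(D_i)\{-2\} \to \coh^\bullet(P),
\]
ending in chain degree $0$. The stalk complex of $K$ at a point of $O$ is the cone of $c_1(\cL^{-1}): E\{-2\} \to E$. By the projection formula, $c_1(\cL) = \sum a_i[D_i]$ acts by zero on $H^0(E)$. Hence $H^{-1}$ of the stalk complex surjects onto $H^0(E)\{-2\}$.

By Lemma~\ref{lem:pair}(3) and Poincar\'e duality, $H^0(E)$ is nonzero in degree $2n-2$. So the stalk complex has nonzero cohomology in total degree $2n-1$. The stratum $O$ has codimension $n+1$, and $(2n-1) - (n+1) = m$. By (S3), $\bi^*\bj_*\ubk\{\dim X\}$ does not lie in $\pD^{\le m-1}$. Lemma~\ref{lem:formal}(1) completes the proof.
\end{proof}

\section{Examples}
\label{sec:examples}

Both parts of condition (b) in Theorem~\ref{thm:mon} can fail for minuscule coweights.

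First let $G = \PGL_2^d$ and $\lambda = (\check\varpi_1,\dots,\check\varpi_1)$. All the admissible Schubert varieties are smooth, so (P) holds over every field. By Proposition~\ref{prop:kunneth}, the multiplicity spaces of $\cZ_\lambda$ are the tensor powers $E_2^{\otimes a}$ with $a \le d$. On $E_2^{\otimes d}$, the map $N^d$ from weight $d$ to weight $-d$ is multiplication by $d!$. So (a) fails in characteristic $p \le d$. For $p > d$, these tensor powers are sums of simple $\mathfrak{sl}_2$-modules of highest weight less than $p$, and (a) holds.

Next let $G = \PGL_{2k}$ and $\lambda = \check\varpi_k$, so that $d = k^2$. For a suitable $\mu \in W\lambda$, the element $t_\mu\tau^{-1}$ has the reduced expression
\[
(s_k \cdots s_1)(s_{k+1}\cdots s_2) \cdots (s_{2k-1}\cdots s_k).
\]
Deleting the letters $s_i$ with $i > k$ leaves the longest element of $S_{k+1}$. So $X_0$ contains the flag variety of $\mathrm{GL}_{k+1}$ as a Schubert variety. By Williamson's theorem~\cite{wil}, the largest prime for which some intersection cohomology complex on this flag variety is not parity grows at least exponentially with $k$. Hence the primes excluded in Theorem~\ref{thm:mon} admit no bound that is polynomial in $d$ and the rank of $G$.

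\end{document}
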